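\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{teo}[equation]{Theorem}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lema}[equation]{Lemma}
\newtheorem{propo}[equation]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Littlewood--Paley inequalities for orthogonal polynomials]
{Littlewood--Paley inequalities and Riesz transforms for Laguerre and
general orthogonal polynomial expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Rubio de Francia's Littlewood--Paley inequality for
arbitrary intervals holds in $L^p$, $2\le p<4$, for every system of
orthonormal polynomials on the line that satisfies Bernstein's
pointwise bound. No differential equation, asymptotic formula or
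smoothness of the weight is required. It follows that such expansions
converge in $L^p$ for $4/3<p<4$ and admit multipliers of bounded
$q$-variation. This applies to the Hermite and Laguerre systems and to
all exponential weights of the Levin--Lubinsky class $\mathcal F(C^2)$.
For Freud weights we also show that the Riesz transforms of every order
are of weak type $(1,1)$ and bounded on $L^p$, $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to obtain the main $L^p$ inequalities of Fourier
analysis for Laguerre expansions, and for a wide class of other
orthogonal expansions, without using any explicit kernel. Betancor,
Fari\~na, Rodr\'{\i}guez-Mesa and Sanabria-Garc\'{\i}a \cite{BFRS}
proved power weighted estimates for the Laguerre Riesz transforms of
every order by comparing them with their Hermite counterparts through
Mehler's formula. That method, like its later developments (see
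\cite{Bui}), needs a smooth symbol and a known heat kernel. Here the
symbols may have jumps, and the weight need not be classical.

Let $w\ge0$ be a weight on $\RR$ with finite moments, such that the
polynomials are dense in $L^2(w\,dx)$. Let $p_n$,
$n\in\NN=\{0,1,\dots\}$, be its orthonormal polynomials, and put
$\varphi_n=p_n\sqrt w$ and $c_n(f)=\int f\varphi_n\,dx$. For a bounded
sequence $m$ and a set $I\subset\NN$ we write
$$
T_mf=\sum_{n\in\NN}m(n)c_n(f)\varphi_n,\qquad
P_If=\sum_{n\in I}c_n(f)\varphi_n,\qquad f\in L^2(\RR).
$$
We say that $w$ satisfies the \emph{Bernstein condition} with constant
$K\ge1$ if there are compact intervals $\Delta_n=[u_n^-,u_n^+]$, of
length $D_n>0$, such that for every $n\in\NN$:

\smallskip
\noindent(B1) $\Delta_n\subset\Delta_{n+1}$, $D_{n+1}\le KD_n$, and the
zeros of $p_n$ lie in $\Delta_{n+1}$;

\noindent(B2) $p_n(x)^2w(x)\le K\,|(x-u_n^-)(x-u_n^+)|^{-1/2}$ for
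a.e.\ $x\in\RR$.

\smallskip
\noindent For a weight on $[-1,1]$ and $\Delta_n=[-1,1]$, this is just
the inequality $p_n(x)^2w(x)\sqrt{1-x^2}\le K$.

In our main result $A_r$ and $RH_r$ are the Muckenhoupt and reverse
H\"older classes on $\RR$.

\begin{teo}\label{main}
Suppose that $w$ satisfies the Bernstein condition. Let $2<p<4$ and
$U\in A_{p/2}\cap RH_{(4/p)'}$. Then, for every family $\{I_j\}$ of
pairwise disjoint intervals of $\NN$,
\begin{equation}\label{RdF}
\Big\|\Big(\sum_j|P_{I_j}f|^2\Big)^{1/2}\Big\|_{L^p(U)}
\le C\|f\|_{L^p(U)},\qquad f\in L^2(\RR)\cap L^p(U).
\end{equation}
The constant $C$ depends only on $K$, $p$ and $U$.
\end{teo}

For $p=2$ and $U=1$, (\ref{RdF}) is Bessel's inequality. For
$1\le q<\infty$ and an interval $I\subset\NN$, let
$$
\|m\|_{V_q(I)}=\sup_I|m|+\sup_{n_0<n_1<\cdots\ \mathrm{in}\ I}
\Big(\sum_i|m(n_{i+1})-m(n_i)|^q\Big)^{1/q}.
$$

\begin{coro}\label{cor}
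Suppose that $w$ satisfies the Bernstein condition.

(a) If $4/3<p<4$ and $f\in L^p(\RR)$ vanishes where $w$ does, then
$\sum_nc_n(f)\varphi_n$ converges to $f$ in $L^p(\RR)$.

(b) If $\|m\|_{V_q(\NN)}<\infty$, then $T_m$ is bounded on $L^p(\RR)$
whenever
\begin{equation}\label{range}
\Big|\frac1p-\frac12\Big|<\min\Big\{\frac14,\frac1{2q}\Big\}.
\end{equation}
\end{coro}

The ranges $2\le p<4$ and $4/3<p<4$ cannot be enlarged, and neither can
the number $1/(2q)$ (see Section 3).

The Bernstein condition is known in the following cases.

\smallskip
(i) Jacobi weights with parameters at least $-1/2$
\cite[Chapter 7]{Szeg}.

(ii) Laguerre weights $x^\alpha e^{-x}$ on $(0,\infty)$,
$\alpha\ge-1/2$, with $\Delta_n=[0,4n+2\alpha+2]$. For (B2) see
\cite{AsWa} and \cite{Muck}, and for the zeros \cite[\S6.31]{Szeg}.

(iii) All weights $w=e^{-2Q}$ with $e^{-Q}$ in the class
$\mathcal F(C^2)$ of Levin and Lubinsky \cite{LeLu}. This means that
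$Q\ge0$ is $C^1$ on an open interval containing $0$, vanishes at $0$
and tends to $\infty$ at both ends, and that for $x\neq0$ we have
$0<Q''\le CQ'^2/Q$, while $xQ'/Q$ is bounded below by a number
$\Lambda>1$ and is quasi-increasing in $|x|$ on each side of $0$. Take
$\Delta_n=[\rho_{-n},\rho_n]$ for $n\ge1$, where $\rho_{\pm n}$ are the
Mhaskar--Rakhmanov--Saff numbers, and $\Delta_0=\Delta_1$. Then (B2) is
\cite[Theorem 1.17]{LeLu}. The zeros of $p_n$ lie in
$(\rho_{-n-1/2},\rho_{n+1/2})$ and $|\rho_{\pm2n}|\le C|\rho_{\pm n}|$
\cite[Chapters 11 and 3]{LeLu}, which gives (B1). Up to constant
factors, the class contains the Hermite weight, $\exp(-|x|^\beta)$ for
$\beta>1$, $\exp(-e^{x^2})$, $\exp(-(1-x^2)^{-1})$ on $(-1,1)$, and
non-even weights.

\smallskip
For Laguerre expansions we can treat every $\alpha>-1$, and the
variation need only be bounded on each dyadic block. Let
$\mathcal B_0=\{0,1\}$ and $\mathcal B_j=[2^j,2^{j+1})\cap\NN$,
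$j\ge1$, and put $[m]_q=\sup_j\|m\|_{V_q(\mathcal B_j)}$. As in
\cite{BFRS}, we use the functions
$\varphi_n^\alpha(x)=\sqrt{2x}\,\mathcal L_n^\alpha(x^2)$, $x>0$, where
$\mathcal L_n^\alpha(t)$ is $t^{\alpha/2}e^{-t/2}L_n^\alpha(t)$
normalized in $L^2(0,\infty)$.

\begin{teo}\label{Lag}
Let $\alpha>-1$, $2<p<4$ and
$$
\max\Big\{-1,-\Big(\alpha+\frac12\Big)p-1\Big\}<\delta<\frac p2-1 .
$$
Then the system $\{\varphi_n^\alpha\}$ satisfies (\ref{RdF}) in
$L^p((0,\infty),x^\delta dx)$. If $[m]_q<\infty$ for some $q<2$, its
multiplier $T_m$ is bounded on this space and on its dual.

If $\alpha\ge-1/2$ and $[m]_q<\infty$ for some $1\le q<\infty$, then
$T_m$ is bounded on $L^p((0,\infty),dx)$ for every $p$ satisfying
(\ref{range}).
\end{teo}

Our last theorem concerns Riesz transforms. A \emph{Freud weight} is a
weight $w=e^{-2Q}$ on $\RR$ as in (iii), with $Q$ even and $xQ'/Q$
bounded. Put
$$
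\DD=\frac d{dx}+Q',\qquad \lambda(n)=\frac{n+1}{\rho_{n+1}}.
$$
Thus $\DD(Pe^{-Q})=P'e^{-Q}$ for every polynomial $P$. We define the
Riesz transform of order $k$, on the linear span of the $\varphi_n$, by
$R^{(k)}=\DD^kT_{\lambda^{-k}}$.

\begin{teo}\label{Freud}
Let $w$ be a Freud weight.

(a) Let $k\in\NN$ and suppose that
\begin{equation}\label{mihlin}
|m(n)|+(n+1)|m(n+1)-m(n)|\le C\lambda(n)^{-k},\qquad n\in\NN .
\end{equation}
Then $\DD^kT_m$, and in particular $R^{(k)}$, extends to a bounded
operator on $L^p(\RR)$, $1<p<\infty$, and from $L^1(\RR)$ into
$L^{1,\infty}(\RR)$.

(b) If $[m]_q<\infty$, then $T_m$ is bounded on $L^p(\RR)$ for every
$p$ satisfying (\ref{range}).
\end{teo}

For $Q(x)=x^2/2$ we have $\lambda(n)=\sqrt{(n+1)/2}$, and (a) contains
the known estimates for the Hermite Riesz transforms
$(d/dx+x)^kH^{-k/2}$ on the line (\cite{StTo}, \cite{Than}), which are
the starting point of \cite{BFRS}. For a general Freud weight there is
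no analogue of Mehler's formula.

Inequality (\ref{RdF}) for the Fourier transform, with $2<p<\infty$ and
$U\in A_{p/2}$, is due to Rubio de Francia \cite{RdF}. The associated
multiplier theorem is due to Coifman, Rubio de Francia and Semmes
\cite{CRS}; see also the survey \cite{Lace}. Versions for Walsh and
Vilenkin systems were found by Osipov \cite{Osip} and Tselishchev
\cite{Tsel}. Jacobi series can be reduced to cosine series by Askey's
transplantation theorem \cite{Aske}. No such reduction is available for
Hermite, Laguerre or Freud expansions, and to our knowledge
(\ref{RdF}) is new for each of them.

Corollary \ref{cor}(a) is the case of a single interval. For the
classical systems it goes back to Pollard \cite{Poll}, Askey and
Wainger \cite{AsWa} and Muckenhoupt \cite{Muck}. Their proofs use
Pollard's decomposition of the Christoffel--Darboux kernel, which
requires, besides (B2), a second estimate expressing cancellation
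between neighbouring polynomials near the ends of $\Delta_n$. For Freud
weights, Jha and Lubinsky \cite{JhLu} carried this out under additional
hypotheses on the recurrence coefficients. For general exponential
weights, Ces\`aro means were treated in \cite{LuMa}, and modified
partial sums for particular weights in \cite{MaNo}; see also
\cite{Lubi}. Corollary \ref{cor} shows that the second estimate can be
dispensed with. It gives mean convergence for the whole class
$\mathcal F(C^2)$, which we have not found in the literature.

The proof of Theorem \ref{main} is as follows. Given an interval of the
line, we take a complex number $z$ above it and commute $P_{I_j}$ with
multiplication by $x-z$. This splits $P_{I_j}f$ into a term controlled
by Bessel's inequality and a combination of at most four functions
$\varphi_n$. The main step (Proposition \ref{RH}) is a reverse H\"older
inequality for all such combinations, uniform in the four indices. We
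derive it from the three term recurrence, by a decay estimate in the
spirit of Agmon's. A good-$\lambda$ theorem of Auscher and Martell
\cite{AuMa}, which extends a criterion of Shen \cite{Shen}, completes
the argument.

Section 2 collects the tools and ends with the decay estimate. Theorem
\ref{main}, Corollary \ref{cor} and Theorem \ref{Lag} are proved in
Section 3, and Theorem \ref{Freud} in Section 4. We denote by $M$ the
uncentered Hardy--Littlewood maximal operator. The positive constants
$C$ and $c$ may differ at each occurrence.

\section{Preliminaries}

We shall use the following case of \cite[Theorem 3.1]{AuMa}.

\begin{propo}\label{AM}
Let $1<s,\sigma<\infty$, $1\le t<s/\sigma$, $a\ge1$ and
$U\in RH_{\sigma'}$. Let $F,H\in L^1(\RR)$ be nonnegative. Suppose that
for every bounded interval $\Omega$ there are nonnegative functions
$G_\Omega$, $H_\Omega$ with $F\le G_\Omega+H_\Omega$ a.e.\ on $\Omega$
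and, for all $x\in\Omega$,
$$
\frac1{|\Omega|}\int_\Omega G_\Omega\le aMH(x),\qquad
\Big(\frac1{|\Omega|}\int_\Omega H_\Omega^s\Big)^{1/s}
\le a\big(MF(x)+MH(x)\big).
$$
Then $\|F\|_{L^t(U)}\le C\|MH\|_{L^t(U)}$, with $C=C(s,\sigma,t,a,U)$.
\end{propo}

Assume from now on that $w$ satisfies the Bernstein condition. The
$p_n$ are taken with positive leading coefficients, so that
$$
x\varphi_n=a_{n+1}\varphi_{n+1}+b_n\varphi_n+a_n\varphi_{n-1},
$$
where $a_0=0$, $a_n>0$ for $n\ge1$, and $b_n\in\RR$. Let $J$ be the
Jacobi matrix, $(Jy)_n=a_{n+1}y_{n+1}+b_ny_n+a_ny_{n-1}$. The
eigenvalues of its restriction to the indices $0,\dots,n$ are the zeros
of $p_{n+1}$. Hence (B1) gives
\begin{equation}\label{spec}
u_{n+2}^-\|y\|^2\le\langle Jy,y\rangle\le u_{n+2}^+\|y\|^2
\quad\text{if $y$ is supported in $[0,n]$}.
\end{equation}
Testing with $y_n=1$, $y_{n-1}=\pm1$ and all other entries zero, we get
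$2a_n\le D_{n+2}$. Therefore
\begin{equation}\label{an}
2a_n\le K^2D_n,\qquad 2a_{n+1}\le K^3D_n,\qquad n\in\NN .
\end{equation}
Write $S_n=P_{[0,n)}$. If $g$ and $xg$ belong to $L^2(\RR)$, the
recurrence gives the Christoffel--Darboux identity
\begin{equation}\label{CD}
xS_ng-S_n(xg)=B_ng:=a_n\big(c_{n-1}(g)\varphi_n-c_n(g)\varphi_{n-1}\big),
\end{equation}
with $B_0=0$.

Now fix $1<s<2$ and an interval $\Omega=[x_0-\eta,x_0+\eta]$, and put
$$
z=x_0+i\eta,\qquad
\|g\|_\Omega=\Big(\frac1{|\Omega|}\int_\Omega|g|^{2s}\Big)^{1/(2s)} .
$$
In the rest of this section and in Proposition \ref{RH}, constants
depend only on $K$ and $s$. Define
$$
e_n=\max\big\{\eta,\min\{x_0-u_n^-,\,u_n^+-x_0\}\big\},\qquad
\gamma_n=\frac{\eta}{\sqrt{e_nD_n}} .
$$
The sequence $e_n$ is nondecreasing. For each $x$, one of the numbers
$|x-u_n^\pm|$ is at least $D_n/2$. So (B2) gives
$$
\varphi_n(x)^2\le CD_n^{-1/2}\big(|x-u_n^-|^{-1/2}+|x-u_n^+|^{-1/2}\big).
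$$
Since $s<2$, the $L^s$ average of $|x-u|^{-1/2}$ over $\Omega$ is at
most $C\max\{\eta,|x_0-u|\}^{-1/2}$. Consequently
\begin{equation}\label{size}
\|\varphi_n\|_\Omega^2\le C\gamma_n/\eta,\qquad n\in\NN .
\end{equation}
This is the only estimate we take from (B2), apart from the
integrability of each $\varphi_n$.

We call an index $n$ \emph{large} if $D_n\ge\eta/K^3$, and \emph{small}
otherwise. The small indices form an initial segment of $\NN$. For
large $n$ we have $e_n\le K^3D_n$ and $\gamma_n\le K^{3/2}$. By
(\ref{an}), if $a_n>\eta$ then $n-1$ and $n$ are both large.

The \emph{flux} of a complex sequence $(h_n)$ is given by $\Phi_0=0$
and
$$
\Phi_n=\frac{a_n}\eta\im\big(h_n\overline{h_{n-1}}\big),\qquad n\ge1.
$$
Multiplying by $\overline{h_n}$ and taking imaginary parts, we see that
\begin{equation}\label{flux}
(Jh)_n=zh_n\quad\Longrightarrow\quad\Phi_{n+1}-\Phi_n=|h_n|^2 .
\end{equation}
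The next lemma says that a solution cannot carry flux over a long
stretch of indices, length being measured by $\gamma_n$, unless it has
enough mass there.

\begin{lema}\label{decay}
Let $E$ be an interval of large indices and let $\tau>0$. Suppose that
$(Jh)_n=zh_n$ for $n\in E$, and that $|\Phi_n|\ge\tau$ whenever
$n-1,n\in E$. Then
$$
\sum_{n\in E}\gamma_n\le C\Big(1+\frac1\tau\sum_{n\in E}|h_n|^2\Big).
$$
\end{lema}

\begin{proof}
We may assume that $E$ is finite. For $k\in\NN$ let
$$
E_k=\{n\in E:2^k\eta\le e_n<2^{k+1}\eta\},\qquad
\mu_k=\sum_{n\in E_k}|h_n|^2 .
$$
The $E_k$ are intervals which partition $E$. It suffices to prove that
\begin{equation}\label{stretch}
\sum_{n\in E_k}\gamma_n\le C\big(2^{-k}+\mu_k/\tau\big).
\end{equation}
Write $E_k=[l,r]$, $d=2^{k+1}\eta$ and $\ell_n=\sqrt{d/D_n}$. For
$n\in E_k$ we have
\begin{equation}\label{ell}
\ell_n\le\sqrt{2K^3},\qquad
\gamma_n\le\frac{\sqrt2\,\eta}{\sqrt{dD_n}}=\sqrt2\,2^{-k-1}\ell_n .
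\end{equation}
This proves (\ref{stretch}) if $r<l+3$, so assume $r\ge l+3$.

Since $e_r<d$, either $u_r^->x_0-d$ or $u_r^+<x_0+d$. By (\ref{spec})
there is a sign $\epsilon=\pm1$ such that
$$
\mathcal Q(y):=d\|y\|^2+\epsilon\langle(J-x_0)y,y\rangle\ge0
\quad\text{for all $y$ supported in $[0,r-2]$}.
$$
For such $y$ put $\xi_n=y_n\overline{y_{n-1}}$ and
$\tilde y_n=(-\epsilon)^n|y_n|$. Then
$$
\mathcal Q(y)\ge\mathcal Q(y)-\mathcal Q(\tilde y)
=2\sum_na_n\big(|\xi_n|+\epsilon\re\xi_n\big).
$$
Also $(\im\xi_n)^2\le2|\xi_n|(|\xi_n|+\epsilon\re\xi_n)$ and
$\sum_n|\xi_n|\le\|y\|^2$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{current}
\sum_n\sqrt{a_n}\,|\im\xi_n|\le\mathcal Q(y)^{1/2}\|y\| .
\end{equation}

We apply this to $y_n=\zeta_nh_n$, where
$$
\zeta_n=\min\Big\{1,\sum_{i=l+1}^n\ell_i,\sum_{i=n+1}^{r-1}\ell_i\Big\},
\qquad l\le n\le r-1,
$$
and $\zeta_n=0$ otherwise. The sequence $\zeta$ is supported in
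$[l+1,r-2]$, and $|\zeta_n-\zeta_{n-1}|\le\ell_n$. Subtracting the
identity $\re\langle(J-z)h,\zeta^2h\rangle=0$ from
$\langle(J-x_0)y,y\rangle$, we find
$$
\langle(J-x_0)y,y\rangle
=-\sum_{n=l+1}^{r-1}a_n(\zeta_n-\zeta_{n-1})^2
\re\big(h_n\overline{h_{n-1}}\big).
$$
By (\ref{an}), $a_n\ell_n^2\le K^2d/2$. Hence
$\mathcal Q(y)\le2K^2d\mu_k$, and the right side of (\ref{current}) is
at most $K\sqrt{2d}\,\mu_k$.

If $\zeta_{n-1}=\zeta_n=1$, then
$$
\sqrt{a_n}\,|\im\xi_n|=\frac{\eta|\Phi_n|}{\sqrt{a_n}}
\ge\frac{\eta\tau}{K\sqrt{D_n}} .
$$
By (\ref{current}) and (\ref{ell}), the sum of $\gamma_n$ over these
indices is at most $C\mu_k/\tau$.

Any other $n\in E_k$ either is an endpoint of $E_k$, or satisfies
$\sum_{i=l+1}^{n-1}\ell_i<1$ or $\sum_{i=n+1}^{r-1}\ell_i<1$. As the
$\ell_n$ are bounded, their sum over these indices is at most $C$. By
(\ref{ell}), the sum of the corresponding $\gamma_n$ is at most
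$C2^{-k}$. This proves (\ref{stretch}).
\end{proof}

\section{The Littlewood--Paley inequality for arbitrary intervals}

We keep the notation of Section 2 and begin with the reverse H\"older
inequality. The indices in it may be arbitrarily close or far apart,
and the terms may cancel on $\Omega$.

\begin{propo}\label{RH}
Let $v$ be a linear combination of at most four functions $\varphi_n$
with large indices. Then
$$
\|v\|_\Omega^2\le C\int_\RR|v(x)|^2\frac{\eta}{|x-z|^2}\,dx .
$$
\end{propo}

\begin{proof}
Let $Z$ be the set of indices occurring in $v$, and let $h=v/(x-z)$. We
may assume that $\|h\|_2=1$, and we have to show that
$\|v\|_\Omega\le C\eta^{1/2}$. The function $h$ vanishes where $w$
does. So $h=\sum_nh_n\varphi_n$ in $L^2(\RR)$, with $h_n=c_n(h)$ and
$\sum_n|h_n|^2=1$. Moreover $(Jh)_n-zh_n=c_n(v)$, which is zero for
$n\notin Z$. Since $|v|\le\sqrt2\,\eta|h|$ on $\Omega$, (\ref{size})
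gives
$$
\|v\|_\Omega\le C\eta^{1/2}\sum_{n\in\NN}|h_n|\sqrt{\gamma_n}.
$$
We prove that the last sum is bounded.

Let $n_0$ be the first large index. For $n<n_0$, (\ref{flux}) and
$\Phi_0=0$ imply
$$
|h_n|^2\le\Phi_{n+1}\le\frac{a_{n+1}}\eta|h_n||h_{n+1}| .
$$
By (\ref{an}), $|h_n|\le t_n|h_{n+1}|$, where
$t_n=K^3D_n/(2\eta)<1/2$. Also
$\sqrt{\gamma_n}\le(\eta/D_n)^{1/4}\le Ct_n^{-1/4}$. Thus
$|h_n|\sqrt{\gamma_n}\le C|h_{n+1}|\le C2^{n-n_0}$, and the small
indices contribute at most $C$.

Each single large index contributes at most $K^{3/4}$. This takes care
of $Z$. The remaining large indices form at most five intervals. Let
$L$ be one of them. By (\ref{flux}), the flux is nondecreasing along
$L$. Apart from at most one index, at which $\Phi_n<0<\Phi_{n+1}$, the
interval $L$ is the union of
$$
L^+=\{n\in L:\Phi_n\ge0\}\quad\text{and}\quad
L^-=\{n\in L:\Phi_n<0,\ \Phi_{n+1}\le0\}.
$$
Consider the intervals
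\begin{gather*}
L^+_0=\{n\in L^+:\Phi_{n+1}>1\},\\
L^+_i=\{n\in L^+:2^{-i}<\Phi_{n+1}\le2^{1-i}\},\qquad i\ge1.
\end{gather*}
They contain every $n\in L^+$ with $h_n\ne0$. We have
$\sum_{L_i^+}|h_n|^2\le2^{1-i}$, by (\ref{flux}) if $i\ge1$ and by our
normalization if $i=0$. Moreover $\Phi_n>2^{-i}$ whenever
$n-1,n\in L_i^+$. Lemma \ref{decay} with $\tau=2^{-i}$ gives
$\sum_{L_i^+}\gamma_n\le C$. Therefore
$$
\sum_{n\in L^+}|h_n|\sqrt{\gamma_n}\le\sum_{i\ge0}
\Big(\sum_{L_i^+}|h_n|^2\Big)^{1/2}\Big(\sum_{L_i^+}\gamma_n\Big)^{1/2}
\le C\sum_{i\ge0}2^{-i/2}\le C .
$$
The set $L^-$ is treated in the same way, with $-\Phi_n$ in place of
$\Phi_{n+1}$ in the definition of the intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Fatou's lemma we may assume that there are finitely many intervals
and that each is finite, say $I_j=[m_j,n_j)$. Reverse H\"older classes
are open, so $U\in RH_{\sigma'}$ for some $1<\sigma<4/p$. Choose $s$
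with $p\sigma/2<s<2$. We shall apply Proposition \ref{AM} with $t=p/2$,
$$
F=\sum_j|P_{I_j}f|^2\quad\text{and}\quad H=|f|^2 .
$$
Both functions are integrable.

Fix $\Omega=[x_0-\eta,x_0+\eta]$, and put $z=x_0+i\eta$ and
$g=f/(x-z)$. By (\ref{CD}),
$$
P_{I_j}f=(x-z)P_{I_j}g+B_{m_j}g-B_{n_j}g .
$$
Let $v_j$ be the sum of those among the last two terms $\pm B_ng$ for
which $a_n>\eta$, and let $g_j=P_{I_j}f-v_j$. Then $v_j$ is a
combination of at most four functions $\varphi_n$ with large indices.
If $a_n\le\eta$, then
$$
\|B_ng/(x-z)\|_2^2\le|c_{n-1}(g)|^2+|c_n(g)|^2 .
$$
Each $n$ is an endpoint of at most two of the intervals, so Bessel's
inequality gives
\begin{equation}\label{bessel}
\sum_j\|g_j/(x-z)\|_2^2\le C\|g\|_2^2 .
\end{equation}
For $G\ge0$ write $\mathcal PG=\int_\RR G(x)\,\eta|x-z|^{-2}dx$. Then
$\mathcal PG\le CMG(x)$ for every $x\in\Omega$, and (\ref{bessel})
reads $\sum_j\mathcal P(|g_j|^2)\le C\mathcal PH$.

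Put $G_\Omega=2\sum_j|g_j|^2$ and $H_\Omega=2\sum_j|v_j|^2$. Clearly
$F\le G_\Omega+H_\Omega$, and
$$
\frac1{|\Omega|}\int_\Omega G_\Omega\le\mathcal PG_\Omega\le C\mathcal PH .
$$
By Minkowski's inequality, Proposition \ref{RH} and the relation
$v_j=P_{I_j}f-g_j$,
$$
\Big(\frac1{|\Omega|}\int_\Omega H_\Omega^s\Big)^{1/s}
\le2\sum_j\|v_j\|_\Omega^2\le C\sum_j\mathcal P(|v_j|^2)
\le C(\mathcal PF+\mathcal PH).
$$
The hypotheses of Proposition \ref{AM} are satisfied. Since
$U\in A_{p/2}$, we conclude that
$$
\|F\|_{L^{p/2}(U)}\le C\|MH\|_{L^{p/2}(U)}\le C\|f\|_{L^p(U)}^2 .
\qedhere
$$
\end{proof}

The same few lines prove Rubio de Francia's original theorem. For the
Fourier projection onto $[\xi,\xi']$, the commutator with $x$ takes
values in the span of $e^{i\xi x}$ and $e^{i\xi'x}$. On this span the
$L^\infty$ norm and the $L^2$ average over any interval are uniformly
comparable, and this replaces Proposition \ref{RH}.

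We pass to multipliers by the decomposition of \cite{CRS}. The next
lemma is valid for any real orthonormal system. We fix a smooth
function $\theta$ on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$
on $[2,\infty)$, and set
$$
\psi_0(n)=\theta(n),\qquad
\psi_j(n)=\theta(2^{-j}n)-\theta(2^{1-j}n),\quad j\ge1 .
$$

\begin{lema}\label{mult}
Let $2<r<4$ and suppose that (\ref{RdF}) holds in $X=L^r(U)$.

(a) If $q<2$ and $\|m\|_{V_q(\NN)}<\infty$, then $T_m$ is bounded on
$X$.

(b) The same is true if only $[m]_q<\infty$, provided that all finite
sums $\sum_j\pm T_{\psi_j}$ are uniformly bounded on $X$.

(c) If $U=1$ and the hypotheses on $X$ hold for every $2<r<4$, then in
(a) and in (b) any $q\ge1$ is allowed, and $T_m$ is bounded on $L^p$
for every $p$ satisfying (\ref{range}).
\end{lema}

\begin{proof}
By a block we mean $\NN$ in case (a), and one of the $\mathcal B_j$ in
case (b). Suppose first that $|m|\le1$ and that each block splits into
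at most $N$ intervals on which $m$ is constant. We claim that
\begin{equation}\label{step}
\|T_m\|_{X\to X}\le C\sqrt N .
\end{equation}
In case (a) this follows from (\ref{RdF}) and the Cauchy--Schwarz
inequality. In case (b), note that $\psi_j+\psi_{j+1}=1$ on
$\mathcal B_j$. Hence
$$
|\langle T_mf,g\rangle|\le\int
\Big(\sum_j|T_mP_{\mathcal B_j}f|^2\Big)^{1/2}
\Big(\sum_j|T_{\psi_j+\psi_{j+1}}g|^2\Big)^{1/2}dx .
$$
The first factor has norm at most $C\sqrt N\|f\|_X$ in $X$, by
(\ref{RdF}). The second has norm at most $C\|g\|_{X'}$ in the dual
space $X'$, by duality and Khintchine's inequality. This proves
(\ref{step}).

Now let $m$ have $V_q$ norm at most $1$ on each block. For $n$ in a
block, let $\omega(n)\in[0,1]$ be the $q$-th power of the $q$-variation
of $m$ from the beginning of the block up to $n$. Then
$|m(n')-m(n)|^q\le\omega(n')-\omega(n)$ for $n<n'$ in the block. The
level sets of $\lfloor2^i\omega\rfloor$ divide the block into at most
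$2^i+1$ intervals, and these partitions are nested. Let $m^{(i)}$ be
equal on each of these intervals to the value of $m$ at its first
point. With $m_0=m^{(0)}$ and $m_i=m^{(i)}-m^{(i-1)}$ we have
$m=\sum_im_i$ and $|m_i|\le2^{(1-i)/q}$. By (\ref{step}),
$$
\|T_{m_i}\|_{X\to X}\le C2^{i(1/2-1/q)},\qquad
\|T_{m_i}\|_{L^2\to L^2}\le C2^{-i/q}.
$$
Summing over $i$ gives (a) and (b).

For (c), let $p>2$ satisfy (\ref{range}) and write
$1/p=(1-\vartheta)/2+\vartheta/r$. If $r$ is close to $4$, then
$\vartheta$ is close to $4(1/2-1/p)$, so $\vartheta<2/q$. Interpolation
bounds the $L^p$ norm of $T_{m_i}$ by $C2^{i(\vartheta/2-1/q)}$, which
is summable. The case $p<2$ follows by duality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (b) follows from Theorem \ref{main} and Lemma \ref{mult}. In
particular, the $S_n$ are uniformly bounded on $L^p$ for $4/3<p<4$. The
coefficients of $f\in L^p$ are well defined, since $\varphi_n\in L^r$
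for $1\le r<4$, by (B2) and the finiteness of the moments. If
$f\in L^1\cap L^\infty$ vanishes where $w$ does, then $S_nf-f$ tends to
zero in $L^2$ and is bounded in every $L^r$, $4/3<r<4$. By H\"older's
inequality it tends to zero in $L^p$. Density gives (a).
\end{proof}

To see that the exponents are sharp, take $w=(1-x^2)^{-1/2}$ on
$(-1,1)$, so that $\varphi_n(\cos t)=\sqrt{2/\pi}\,\cos(nt)/\sqrt{\sin t}$
for $n\ge1$. These functions do not belong to $L^4$. This excludes
$p\ge4$ and, by duality, $p\le4/3$ in Corollary \ref{cor}. For
$4/3<p<4$ a direct computation gives
$$
\Big\|\sum_{n=1}^N\varphi_n\Big\|_p\approx N^{3/2-2/p},\qquad
\Big\|\Big(\sum_{n=1}^N\varphi_n^2\Big)^{1/2}\Big\|_p\approx N^{1/2}.
$$
Thus (\ref{RdF}) fails for $p<2$. By Khintchine's inequality there are
signs $m(1),\dots,m(N)$ with $\|\sum m(n)\varphi_n\|_p\le CN^{1/2}$.
Extended by zero, this sequence has $V_q$ norm at most $CN^{1/q}$,
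while $\|T_m\|_{L^p\to L^p}\ge cN^{1-2/p}$. So Corollary \ref{cor}(b)
fails if $1/2-1/p>1/(2q)$.

\begin{proof}[Proof of Theorem \ref{Lag}]
The map $f\mapsto\sqrt{2x}\,f(x^2)$ takes $\mathcal L_n^\alpha$ to
$\varphi_n^\alpha$. Up to a constant, it is an isometry from
$L^p(t^\kappa dt)$ onto $L^p(x^\delta dx)$, where
$\kappa=p/4+(\delta-1)/2$. We have
$|t|^\kappa\in A_{p/2}\cap RH_{(4/p)'}$ when $p/4-1<\kappa<p/2-1$, that
is, when $-1<\delta<p/2-1$. Theorem \ref{main} and example (ii)
therefore give (\ref{RdF}) for $\alpha\ge-1/2$.

We now use two results of Garrig\'os, Harboure, Signes, Torrea and
Viviani \cite{GHSTV}. After the change of variable above they read as
follows. Let $1<p<\infty$, $\alpha>-1$ and
\begin{equation}\label{trans}
-(\alpha+\tfrac12)p-1<\delta<(\alpha+\tfrac32)p-1 .
\end{equation}
First, for $\beta>\alpha$, the unitary operator
$\varphi_n^\alpha\mapsto\varphi_n^\beta$ and its inverse are bounded on
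$L^p(x^\delta dx)$. Second, if $m$ is smooth on $[0,\infty)$ and
$|m^{(i)}(t)|\le C_i(1+t)^{-i}$ for all $i$, then the multiplier $T_m$
for $\{\varphi_n^\alpha\}$ is bounded on $L^p(x^\delta dx)$. By the
closed graph theorem, its norm is controlled by finitely many $C_i$.

The hypothesis of the theorem implies (\ref{trans}). For $\alpha<-1/2$,
the first result with $\beta=-1/2$, together with the $\ell^2$-valued
extension of bounded linear operators, transfers (\ref{RdF}) from
$\{\varphi_n^{-1/2}\}$ to $\{\varphi_n^\alpha\}$. The second result
shows that the sums $\sum_j\pm T_{\psi_j}$ are uniformly bounded. The
assertions about $T_m$ now follow from Lemma \ref{mult} and duality.
\end{proof}

\section{Higher order Riesz transforms for Freud weights}

Let $w=e^{-2Q}$ be a Freud weight, with $1<\Lambda\le xQ'/Q\le\Lambda'$.
Constants may now depend on $Q$, $k$ and the bound in (\ref{mihlin}).
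The numbers $\rho_t=-\rho_{-t}$, $t>0$, are defined by
$$
t=\frac2\pi\int_0^1\frac{\rho_tu\,Q'(\rho_tu)}{\sqrt{1-u^2}}\,du .
$$
Hence $\rho_t$ and $t/\rho_t$ increase with $t$, and
$Q(\rho_t)\approx t$. Since $L^\Lambda Q(x)\le Q(Lx)\le L^{\Lambda'}Q(x)$
for $L\ge1$, we get, with $\varepsilon=1-1/\Lambda$,
\begin{equation}\label{lambda}
c\Big(\frac{n+1}{l+1}\Big)^\varepsilon\le\frac{\lambda(n)}{\lambda(l)}
\le\frac{n+1}{l+1},\qquad n\ge l .
\end{equation}
In particular, $m=\lambda^{-k}$ satisfies (\ref{mihlin}).

We need the Christoffel function estimate and the Markov--Bernstein
inequality \cite[Chapters 9 and 10]{LeLu}:
\begin{equation}\label{chr}
\sum_{i\le n}\varphi_i(x)^2\le C\lambda(n),\quad x\in\RR,
\qquad\text{and}\qquad\|g'\|_2\le C\lambda(n)\|g\|_2,
\end{equation}
where $g$ is in the span of $\varphi_0,\dots,\varphi_n$. We have
$b_n=0$ by symmetry and $a_n\le C\rho_{n+1}$ by (\ref{an}). So
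$\|x^ig\|_2\le C_i\rho_{n+1}^i\|g\|_2$ for such $g$. As
$|Q'(x)|\le C\lambda(n)(1+|x|/\rho_{n+1})^{\Lambda'}$, it follows that
\begin{equation}\label{markov}
\|\DD g\|_2+\|\DD^*g\|_2\le C\lambda(n)\|g\|_2,
\qquad\text{where }\DD^*=-\frac d{dx}+Q' .
\end{equation}

Put $\lambda_j=\lambda(2^j)$, and let $\Pi_j$ be the span of the
$\varphi_n$ with $n\le2^{j+1}$. Let $V_j$ be the multiplier with symbol
$\theta(2^{-j}n)$; it is the identity on $\Pi_{j-1}$. For $m$ as in
(\ref{mihlin}), put $R_j=\DD^kT_{m\psi_j}$. We use the same letter for
an operator and its kernel.

\begin{lema}\label{pieces}
(a) If $Y$ is one of $R_j$, $R_j^*$, $V_j$, then
$\|Y\|_{L^2\to L^2}\le C$ and
$$
\int_\RR|Y(x,y)|^2(1+\lambda_j|x-y|)^2dx\le C\lambda_j,\qquad y\in\RR .
$$
In particular, these operators are uniformly bounded on $L^1$ and
$L^\infty$.

(b) If $l\le j$, then $V_lR_j$ has norm at most $C\lambda_l/\lambda_j$
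on $L^2$ and on $L^\infty$.
\end{lema}

\begin{proof}
(a) Let $\mu=m\psi_j$. Then $\mu(n)=0$ for $n\ge2^{j+1}$,
$|\mu|\le C\lambda_j^{-k}$ and
$|\mu(n+1)-\mu(n)|\le C2^{-j}\lambda_j^{-k}$. The recurrence gives
$$
[x,T_\mu]\varphi_n=a_{n+1}\big(\mu(n)-\mu(n+1)\big)\varphi_{n+1}
+a_n\big(\mu(n)-\mu(n-1)\big)\varphi_{n-1}.
$$
Thus $[x,T_\mu]$ has norm at most $C\lambda_j^{-k-1}$ on $L^2$. Since
$[x,R_j]=\DD^k[x,T_\mu]-k\DD^{k-1}T_\mu$ and $\DD$ preserves $\Pi_j$,
(\ref{markov}) yields
$$
\|Y\|_{L^2\to L^2}+\lambda_j\|[x,Y]\|_{L^2\to L^2}\le C
$$
for $Y=R_j$, and hence for $Y=R_j^*$. The same computation applies to
$Y=V_j$.

The kernels of $Y$ and $[x,Y]$, namely $Y(x,y)$ and $(x-y)Y(x,y)$, both
lie in $\Pi_j\otimes\Pi_j$. As functions of $x$, they are obtained by
applying these operators to $\sum_{n\le2^{j+1}}\varphi_n(y)\varphi_n$.
By (\ref{chr}), this function has $L^2$ norm at most
$C\lambda_j^{1/2}$. This proves the kernel estimate. The last assertion
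follows from the Cauchy--Schwarz inequality and duality.

(b) If $k=0$, then $V_lR_j=0$ for $j\ge l+2$, and the claim follows
from (a). Let $k\ge1$. Write $R_j=\lambda_j^{-1}\DD R_j'$, where
$R_j'=\DD^{k-1}T_{\lambda_jm\psi_j}$ is uniformly bounded on $L^2$ and
$L^\infty$, by the proof of (a). It remains to bound $V_l\DD$, acting
on $\Pi_j$, by $C\lambda_l$. On $L^2$ this follows from
(\ref{markov}) and duality.

For $L^\infty$, fix $x$ and let $g(y)=V_l(x,y)$, so that the kernel of
$V_l\DD$ is $(\DD^*g)(y)$. Both $g$ and $(y-x)g$ belong to $\Pi_l$, and
$(y-x)\DD^*g=\DD^*((y-x)g)+g$. By (a) and (\ref{markov}),
$$
\|(1+\lambda_l|y-x|)\DD^*g\|_2\le C\lambda_l^{3/2}.
$$
Hence $\|\DD^*g\|_1\le C\lambda_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Freud}]
It suffices to prove (a) for $R=\sum_{j\le N}R_j$, with bounds
independent of $N$.

Let $f_j$ be the projection of $f$ onto the frequencies in the support
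of $\psi_j$. For $i<j$ we have $R_if\in\Pi_i$, so Lemma \ref{pieces}
gives
$$
|\langle R_jf,R_if\rangle|=|\langle V_{i+1}R_jf_j,R_if_i\rangle|
\le C\frac{\lambda_i}{\lambda_j}\|f_j\|_2\|f_i\|_2 .
$$
The final bound also holds for $i=j$. By (\ref{lambda}) and Schur's
test, $R$ is bounded on $L^2$.

We show that $Y=R$ and $Y=R^*$ are of weak type $(1,1)$. We follow the
method of Duong and McIntosh \cite{DuMc}, in the form given in
\cite{BlKu}, which needs no smoothness of the kernel; for Riesz
transforms compare \cite{CoDu}. Write $Y=\sum_jY_j$ with $Y_j=R_j$ or
$Y_j=R_j^*$, and put $\lambda_{-1}=0$, $V_{-1}=0$.

Let $b\in L^1$ be supported in an interval $\Omega$, and let
$l=l(\Omega)\ge-1$ be the largest integer with $\lambda_l|\Omega|\le1$.
By (\ref{lambda}), $\lambda_j|\Omega|\ge c2^{\varepsilon(j-l)}$ for
$j\ge l^+=\max\{l,0\}$. For $j<l$ we have $Y_j(I-V_l)=0$. For $j\ge l^+$,
Lemma \ref{pieces}(a) gives
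$$
\int_{\RR\setminus3\Omega}|Y_jb|\le C(\lambda_j|\Omega|)^{-1/2}\|b\|_1 .
$$
Also $\|Y_jV_lb\|_1\le C(\lambda_l/\lambda_j)\|b\|_1$ for $j\ge l^+$.
When $Y_j=R_j^*$ this is the dual of Lemma \ref{pieces}(b). When
$Y_j=R_j$ it holds because $R_jV_l=0$ for $j\ge l+2$. Summing in $j$,
\begin{equation}\label{horm}
\int_{\RR\setminus3\Omega}|Y(I-V_l)b|\le C\|b\|_1 .
\end{equation}

Given $f\in L^1\cap L^2$ and $t>0$, choose disjoint intervals
$\Omega_i$ such that $\int_{\Omega_i}|f|\le2t|\Omega_i|$,
$\sum_i|\Omega_i|\le\|f\|_1/t$, and $|f|\le t$ a.e.\ outside their
union. Let $f^i=f\chi_{\Omega_i}$ and $l_i=l(\Omega_i)$, and write
$$
f=g+\sum_i(I-V_{l_i})f^i,\qquad
g=f\chi_{\RR\setminus\bigcup_i\Omega_i}+\sum_iV_{l_i}f^i .
$$
If $l_i\ge0$, then $1/2<\lambda_{l_i}|\Omega_i|\le1$. So Lemma
\ref{pieces}(a) implies, for $h\in L^2$,
$$
\sup_{\Omega_i}|V_{l_i}h|\le C\inf_{\Omega_i}M(|h|^2)^{1/2}.
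$$
By Kolmogorov's inequality,
$$
\sum_i|\langle V_{l_i}f^i,h\rangle|
\le Ct\int_{\bigcup_i\Omega_i}M(|h|^2)^{1/2}
\le Ct\Big(\sum_i|\Omega_i|\Big)^{1/2}\|h\|_2 .
$$
Hence $\|g\|_2^2\le Ct\|f\|_1$. The $L^2$ bound for $Y$ and
(\ref{horm}) now give
$$
|\{|Yf|>t\}|\le\frac{4\|Yg\|_2^2}{t^2}+\sum_i|3\Omega_i|
+\frac Ct\sum_i\|f^i\|_1\le\frac Ct\|f\|_1 .
$$
Interpolation and duality complete the proof of (a).

With $k=0$, part (a) shows that the sums $\sum_j\pm T_{\psi_j}$ are
uniformly bounded on $L^p$, $1<p<\infty$. Freud weights satisfy the
Bernstein condition, so (b) follows from Theorem \ref{main} and Lemma
\ref{mult}.
\end{proof}

\end{document}
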